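\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\N}{\mathbb{N}}

\title{Monochromatic Translated Products from the Finite Ramsey Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goswami proved that every finite coloring of the natural numbers admits a
monochromatic set $\{a,b,ab,a(b+1)\}$, or equivalently
$\{x,y,x+y,\frac{y}{x}\}$. His proof iterates Hindman's theorem, and a later
proof uses idempotent ultrafilters and a form of the Milliken--Taylor theorem.
We give a short proof that uses nothing beyond the finite Ramsey theorem.
\end{abstract}

\section{Introduction}

A \emph{finite coloring} of $\N=\{1,2,\ldots\}$ is a map from $\N$ to a finite
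set, and a set on which this map is constant is \emph{monochromatic}. A pattern
is \emph{partition regular} if each finite coloring has a monochromatic instance
of it.

Schur's theorem~\cite{schur} says that $\{a,b,a+b\}$ is partition regular, and
restricting it to the exponents of powers of $2$ gives the same for
$\{a,b,ab\}$. Patterns involving both operations are harder.
Moreira~\cite{moreira} settled $\{a,a+b,ab\}$, and a proof of Hindman's
conjecture on $\{a,b,a+b,ab\}$ was announced only recently~\cite{openai}.

Sahasrabudhe~\cite[Question~31]{saha} expected that $\{a,b,a(b+1)\}$ would fail
to be partition regular. Goswami~\cite{goswami} showed that, on the contrary,
even $\{a,b,ab,a(b+1)\}$ is partition regular. His argument applies Hindman's
finite sums theorem~\cite{hindman} repeatedly. Di~Nasso, Luperi Baglini,
Mennuni, Ragosta and Vegnuti~\cite{dlmrv} then obtained an infinitary extension
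from an idempotent ultrafilter version~\cite{bhw} of the Milliken--Taylor
theorem~\cite{milliken,taylor}. Theirs is the shortest earlier proof known to
us, but the theorem it quotes is itself a strengthening of Hindman's.

The purpose of this note is to remove that input. Our proof is entirely finite
and quotes only Ramsey's theorem. It needs no ultrafilters, and none of the
theorems of Hindman, Folkman or van der Waerden. It does not recover the
infinitary extension in~\cite{dlmrv}.

As in~\cite{dlmrv}, the closest earlier work, we write all four numbers as
quotients: if $u\mid v\mid w$, $a=v/u$ and $b=w/v$, then $ab=w/u$ and
$a(b+1)=(v+w)/u$. We take $u,v,w$ to be sums of terms of a rapidly growing
sequence, and arrange that the color of a quotient depends only on how many
terms it has above and below the line. What remains is a question about these
numbers of terms. It involves no divisibility, and Hilbert's cube
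lemma~\cite{hilbert} is enough to answer it.

The individual devices are known. Reducing the color of a sum to its number of
terms is used, for example, by Carlucci~\cite{carlucci}. Lemma~\ref{cube} is a
form of Hilbert's lemma, and we recall the idea of its proof, coloring unions of
intervals, from Ne\v{s}et\v{r}il and R\"odl~\cite{nr}. Lemma~\ref{pairs} is a
small case of the Milliken--Taylor theorem, which we prove directly by a nested
construction like the one in the usual proof of Folkman's theorem~\cite{grs}.
Our contribution is to combine these devices into a proof of the following
result.

\begin{thm}[Goswami]\label{main}
Let $c$ be a finite coloring of $\N$. Then $c(a)=c(b)=c(ab)=c(a(b+1))$ for some
$a,b\in\N$.
\end{thm}

\section{Proof of Theorem~\ref{main}}

We first fix some notation.

\begin{defn}\leavevmode
\begin{enumerate}
\item For $n\in\N$, put $[n]=\{1,\ldots,n\}$.
\item For finite non-empty $I,J\subseteq\N$, write $I<J$ if $\max I<\min J$.
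\item A set $W\subseteq\N$ is an \emph{$IP_m$ set} if there are
$d_1,\ldots,d_m\in\N$, not necessarily distinct, such that
$\sum_{i\in S}d_i\in W$ for every non-empty $S\subseteq[m]$. In particular,
$[m]$ is an $IP_m$ set: take every $d_i=1$.
\end{enumerate}
\end{defn}

The proof rests on three lemmas. The first is the finite Ramsey theorem, the
only result we quote.

\begin{lem}[Ramsey~\cite{ramsey}]\label{ramsey}
For all $k,m,q\in\N$ with $k\le m$ there is $R(k,m,q)\in\N$ with the following
property. Whenever the $k$-element subsets of a set of size $R(k,m,q)$ are
colored with at most $q$ colors, some $m$-element subset is \emph{homogeneous},
that is, all its $k$-element subsets have the same color.
\end{lem}

\begin{lem}\label{cube}
Let $H=R(2m,3m,q)$, and let $f$ be a coloring of an $IP_H$ set $W$ with at most
$q$ colors. Then there is $y\in W$ such that
\[
W'=\{w\in W:\ y+w\in W \text{ and } f(y+w)=f(y)\}
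\]
is an $IP_m$ set.
\end{lem}

\begin{proof}
Let $d_1,\ldots,d_H$ witness that $W$ is $IP_H$, and let $T$ be the set of the
$H$ partial sums $d_1+\cdots+d_i$. If $u_1<v_1<\cdots<u_p<v_p$ lie in $T$, where
$p\ge1$, then $\sum_i(v_i-u_i)$ is a sum of $d$'s with distinct indices, so it
lies in $W$. Color each $2m$-element subset $\{u_1<v_1<\cdots<u_m<v_m\}$ of $T$
by $f\big(\sum_i(v_i-u_i)\big)$. Take a homogeneous set
\[
u_1<v_1<v_1'<u_2<v_2<v_2'<\cdots<u_m<v_m<v_m',
\]
and put $y=\sum_i(v_i-u_i)\in W$ and $e_i=v_i'-v_i$. For non-empty
$S\subseteq[m]$, the number $w=\sum_{i\in S}e_i$ lies in $W$, and $y+w$ arises
from $y$ by replacing $v_i$ with $v_i'$ for each $i\in S$. Hence $y+w\in W$, and
$f(y+w)=f(y)$ by homogeneity. So $e_1,\ldots,e_m$ witness that $W'$ is $IP_m$.
\end{proof}

\begin{lem}\label{pairs}
For every $r\in\N$ there is $n\in\N$ such that, for every
$\chi:[n]\times[n]\to[r]$, there are $x,y,z\in[n]$ with $y+z\le n$ and
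\[
\chi(x,y)=\chi(y,z)=\chi(x,z)=\chi(x,y+z).
\]
\end{lem}

\begin{proof}
Let $K=R(2,3,r)$. Put $m_K=1$ and $m_{j-1}=R(2m_j,3m_j,r^K)$ for $j=K,\ldots,1$,
and let $n=m_0$. Start from the $IP_{m_0}$ set $W_0=[n]$. For $j=1,\ldots,K$ in
turn, apply Lemma~\ref{cube} to the $IP_{m_{j-1}}$ set $W_{j-1}$, colored by
\[
w\longmapsto\big(\chi(y_1,w),\ldots,\chi(y_{j-1},w)\big).
\]
(For $j=1$ this coloring is constant.) We obtain $y_j\in W_{j-1}$ and an
$IP_{m_j}$ set $W_j\subseteq W_{j-1}$ such that
\begin{equation}\label{absorb}
y_j+w\le n\quad\text{and}\quad\chi(y_i,y_j+w)=\chi(y_i,y_j)
\qquad\text{for all } i<j \text{ and } w\in W_j.
\end{equation}
Now color each pair $i<j$ in $[K]$ by $\chi(y_i,y_j)$. By the choice of $K$,
there are $i<j<k$ with $\chi(y_i,y_j)=\chi(y_j,y_k)=\chi(y_i,y_k)$. Since
$y_k\in W_{k-1}\subseteq W_j$, we may take $w=y_k$ in~\eqref{absorb}. Thus
$(x,y,z)=(y_i,y_j,y_k)$ is as required.
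\end{proof}

We can now deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $c:\N\to[r]$, and take $n$ from Lemma~\ref{pairs}. Define
\[
s_1=4,\qquad s_{i+1}=(s_1+\cdots+s_i)!,\qquad s_I=\sum_{i\in I}s_i .
\]
If $I<J$, then $s_I$ divides $s_j$ for every $j\in J$, so $s_J/s_I\in\N$.

Let $N=R(2n,4n,r^{n^2})$. Color each subset $\{i_1<\cdots<i_{2n}\}$ of $[N]$ by
the $n\times n$ array whose $(k,l)$ entry is
\[
c\left(\frac{s_{i_{k+1}}+\cdots+s_{i_{k+l}}}{s_{i_1}+\cdots+s_{i_k}}\right).
\]
Take a homogeneous set of size $4n$. Let $\chi:[n]\times[n]\to[r]$ be the common
array, and let $M$ be the lower half of the set. Then
\begin{equation}\label{sizes}
c(s_J/s_I)=\chi(|I|,|J|)\qquad
\text{whenever } I,J\subseteq M,\ I<J \text{ and } |I|,|J|\le n,
\end{equation}
because $I\cup J$ can be padded to size $2n$ with elements of the upper half.

Let $x,y,z$ be given by Lemma~\ref{pairs} for $\chi$. Since $x+y+z\le 2n=|M|$,
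there are subsets $X<Y<Z$ of $M$ of sizes $x,y,z$. Put $a=s_Y/s_X$ and
$b=s_Z/s_Y$. By~\eqref{sizes}, the numbers
\[
a=\frac{s_Y}{s_X},\qquad b=\frac{s_Z}{s_Y},\qquad ab=\frac{s_Z}{s_X},\qquad
a(b+1)=\frac{s_{Y\cup Z}}{s_X}
\]
have the colors $\chi(x,y)$, $\chi(y,z)$, $\chi(x,z)$ and $\chi(x,y+z)$,
respectively. These four colors are equal.
\end{proof}

\begin{rem}
The four numbers found above are distinct. Indeed, $I<J$ implies
$s_J\ge(s_I)!$, so $a\ge(s_X-1)!>1$ and $b\ge(s_Y-1)!>s_Y>a$. A larger choice of
$s_1$ makes $a$ as large as we please. Moreover, all four numbers are at most
$s_1+\cdots+s_N$, which is a primitive recursive function of $r$ when the
standard bounds are used for $R$.
\end{rem}

\begin{rem}
Lemmas~\ref{cube} and~\ref{pairs} are needed only for the term $ab$.
Sahasrabudhe's original question is answered by one application of Ramsey's
theorem. Put $t_i=s_1+\cdots+s_i$, and color each triple $i<j<k$ by
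$c\big((t_k-t_j)/(t_j-t_i)\big)$. If $\{h<i<j<k\}$ is homogeneous, then
\[
a=\frac{t_j-t_i}{t_i-t_h},\qquad b=\frac{t_k-t_j}{t_j-t_i},\qquad
a(b+1)=\frac{t_k-t_i}{t_i-t_h}
\]
have the same color.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bhw} V.~Bergelson, N.~Hindman and K.~Williams, \emph{Polynomial
extensions of the Milliken--Taylor theorem}, Trans. Amer. Math. Soc.
\textbf{366} (2014), 5727--5748.

\bibitem{carlucci} L.~Carlucci, \emph{``Weak yet strong'' restrictions of
Hindman's finite sums theorem}, Proc. Amer. Math. Soc. \textbf{146} (2018),
819--829.

\bibitem{dlmrv} M.~Di~Nasso, L.~Luperi Baglini, R.~Mennuni, M.~Ragosta and
A.~Vegnuti, \emph{Monochromatic sums and quotients in $\N$}, arXiv:2603.03115
(2026).

\bibitem{goswami} S.~Goswami, \emph{Monochromatic translated product and
answering Sahasrabudhe's conjecture}, Advances in Combinatorics 2026:2,
doi:10.19086/aic.2026.2.

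\bibitem{grs} R.~L.~Graham, B.~L.~Rothschild and J.~H.~Spencer, \emph{Ramsey
Theory}, 2nd ed., Wiley, 1990.

\bibitem{hilbert} D.~Hilbert, \emph{Ueber die Irreducibilit\"at ganzer
rationaler Functionen mit ganzzahligen Coefficienten}, J. Reine Angew. Math.
\textbf{110} (1892), 104--129.

\bibitem{hindman} N.~Hindman, \emph{Finite sums from sequences within cells of a
partition of $N$}, J. Combin. Theory Ser. A \textbf{17} (1974), 1--11.

\bibitem{milliken} K.~R.~Milliken, \emph{Ramsey's theorem with sums or unions},
J. Combin. Theory Ser. A \textbf{18} (1975), 276--290.

\bibitem{moreira} J.~Moreira, \emph{Monochromatic sums and products in $\N$},
Ann. of Math. (2) \textbf{185} (2017), 1069--1090.

\bibitem{nr} J.~Ne\v{s}et\v{r}il and V.~R\"odl, \emph{Another proof of the
Folkman--Rado--Sanders theorem}, J. Combin. Theory Ser. A \textbf{34} (1983),
108--109.

\bibitem{openai} OpenAI, \emph{Monochromatic finite sums and products in the
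positive integers}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{ramsey} F.~P.~Ramsey, \emph{On a problem of formal logic}, Proc. London
Math. Soc. (2) \textbf{30} (1930), 264--286.

\bibitem{saha} J.~Sahasrabudhe, \emph{Exponential patterns in arithmetic Ramsey
theory}, Acta Arith. \textbf{182} (2018), 13--42.

\bibitem{schur} I.~Schur, \emph{\"Uber die Kongruenz
$x^m+y^m\equiv z^m \pmod p$}, Jahresber. Dtsch. Math.-Ver. \textbf{25} (1916),
114--117.

\bibitem{taylor} A.~D.~Taylor, \emph{A canonical partition relation for finite
subsets of $\omega$}, J. Combin. Theory Ser. A \textbf{21} (1976), 137--146.

\end{thebibliography}

\end{document}
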